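\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Rational exponents for systems of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\begin{document}
\maketitle

\begin{abstract}
For every rational $\rho\in(0,1)$ we exhibit a single system of linear equations whose largest solution-free
subset of $\{1,\dotsc,N\}$ has size $\Theta(N^\rho)$. This is the arithmetic counterpart of the
rational exponents conjecture of Erd\H{o}s and Simonovits. The system is symmetric enough for H\"older's
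inequality to control its degenerate solutions, and the level sets of a random polynomial map avoid it.
\\[1ex]\textsc{MSC classes:} 11B30, 05D10, 05D40
\end{abstract}

\section*{Introduction}
How many integers can one pick from $[N]=\{1,\dotsc,N\}$ without creating a given linear pattern?
Let $\LL$ be a finite system of homogeneous linear equations with integer coefficients. We assume that $\LL$ is
\emph{invariant}, meaning that the coefficients of each equation add up to zero. A set is \emph{$\LL$-free} if it
contains no solution to $\LL$ in which all the variables take distinct values. Following Ruzsa \cite{ruzsa}, we write $R(N,\LL)$
for the size of the largest $\LL$-free subset of $[N]$.

The order of magnitude of $R(N,\LL)$ is rarely known. The classical case is the Sidon equation $x_1+x_2=y_1+y_2$,
for which it is $N^{1/2}$ \cite{erdos_turan,singer}. More generally, for the equation
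$x_1+\dotsb+x_h=y_1+\dotsb+y_h$ it is $N^{1/h}$, by a construction of Bose and Chowla \cite{bose_chowla} and an upper bound of
Ruzsa \cite{ruzsa}. Erd\H{o}s and Harzheim \cite{erdos_harzheim} showed that a set without $t$ disjoint translates of
any $h$-element set has $O(N^{1-1/h})$ elements, and Peng, Tesoro and Timmons \cite{ptt} matched this bound for $t>h!$.
To our knowledge, every exponent in $(0,1)$ that has been determined for such a problem is of the form $1/h$ or $1-1/h$.

Which other exponents occur? For graphs this is a famous question. Erd\H{o}s and Simonovits (see \cite{erdos}) conjectured that every
rational number between $1$ and $2$ is the exponent of the Tur\'an number of some graph. Bukh and Conlon \cite{bukh_conlon} proved this
with a finite family of graphs in place of one graph. A family makes the upper bound easy, because it can include every way in which copies
of a pattern might overlap. Results on graphs do not by themselves answer the arithmetic question, since
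an extremal graph need not come from a set of integers.

We have not found the arithmetic question stated in print. We answer it for all rational exponents, and with a single system.
\begin{theorem}\label{thm:main}
For every rational $\rho\in(0,1)$ there is an invariant system $\LL$, with all coefficients in $\{-1,0,1\}$, such that
\[
  R(N,\LL)=\Theta(N^\rho).
\]
Moreover, $[N]$ can be partitioned into $O(N^{1-\rho})$ sets that are $\LL$-free.
\end{theorem}
The \emph{Rado number} of $\LL$ is the least $N$ such that every $k$-coloring of $[N]$ has a color class that is not $\LL$-free.
By Theorem~\ref{thm:main}, it is $\Theta(k^{1/(1-\rho)})$ for our system. So, every rational number larger than $1$ is the growth exponent of the Rado
numbers of a single system.

To describe the system, fix integers $r\geq 1$ and $m_1,\dotsc,m_r\geq 2$, and put
\[
  V=\prod_{i=1}^r\{0,1,\dotsc,m_i-1\},\qquad a=\prod_{i=1}^r m_i,\qquad b=\prod_{i=1}^r(m_i-1),\qquad \rho=\frac{b}{a}.
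\]
Every rational $u/u'\in(0,1)$ arises as $\rho$: take $m_1,\dotsc,m_r$ to be $u+1,u+2,\dotsc,u'$, and the product telescopes.

An \emph{array} over an abelian group $G$ is a function $x\colon V\to G$. For $v,w\in V$ and $I\subset[r]$, let $v[I\to w]$ be the point
obtained from $v$ by replacing $v_i$ with $w_i$ for all $i\in I$. Define the mixed difference
\[
  \Delta_{v,w}\,x=\sum_{I\subset [r]}(-1)^{\abs{I}}\,x\bigl(v[I\to w]\bigr).
\]
Let $B_w=\{v\in V : v_i\neq w_i\text{ for all }i\}$, which is a set of size $b$. We write $\Delta x\in G^b$ for the list of the values $\Delta_{v,0}\,x$ with $v\in B_0$.
For $t\geq 2$, the system $\LL_t$ has $at$ variables, arranged into $t$ arrays, and it reads
\[
  \Delta x^{(1)}=\Delta x^{(2)}=\dotsb=\Delta x^{(t)}.
\]
It is invariant, and its coefficients are $0$ and $\pm1$. For $r=1$ it is the system of Erd\H{o}s and Harzheim. For $r=2$ and $m_1=m_2=3$ it asks for $t$ matrices of size
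$3\times 3$, any two of which differ by a matrix of the form $(\alpha_i+\beta_j)$. The exponent in that case is $4/9$.

We shall prove that $\LL_t$ satisfies Theorem~\ref{thm:main} as soon as $t$ is large enough in terms of $m_1,\dotsc,m_r$. We begin with the upper bound,
which holds for every $t$. We then look at what the deletion method gives, and finally close the gap with the random algebraic method
\cite{bukh,bukh_conlon}.

\section*{A counting argument}
In this section we prove the following.
\begin{theorem}\label{thm:upper}
Let $G$ be an abelian group of order $n$, and let $t\geq 2$. Every $A\subset G$ with $\abs{A}>2a^2t\,n^{\rho}$ contains a solution to $\LL_t$ whose $at$ entries are distinct.
\end{theorem}
The exponent is easy to guess: there are $\abs{A}^a$ arrays with entries in $A$, and $\Delta$ takes at most $n^b$ values. So, the pigeonhole principle
supplies many arrays with the same $\Delta$. The difficulty is to make them disjoint. For this we need the symmetries of the group
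\[
  K=\{\kappa\in G^V : \Delta\kappa=0\}.
\]
\begin{lemma}\label{lem:kernel}
For an array $\kappa$ over any abelian group, the following are equivalent:
\begin{enumerate}
\item $\Delta\kappa=0$,
\item $\kappa=\alpha_1+\dotsb+\alpha_r$, where the array $\alpha_i$ does not depend on the $i$'th coordinate,
\item $\Delta_{v,w}\,\kappa=0$ for all $v,w\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\Delta_{v,w}\,\alpha_i$ the terms indexed by $I$ and by $I\cup\{i\}$, for $i\notin I$, cancel. So, (2) implies (3), which in turn implies (1).

Assume (1). If $v\notin B_0$, then $v_i=0$ for some $i$, and the terms of $\Delta_{v,0}\,\kappa$ cancel in the same way. Hence $\Delta_{v,0}\,\kappa=0$ for
all $v\in V$, that is,
\[
  \kappa(v)=-\sum_{I\neq\emptyset}(-1)^{\abs{I}}\kappa\bigl(v[I\to 0]\bigr).
\]
The term indexed by $I$ does not depend on $v_i$ for $i\in I$, and (2) follows.
\end{proof}

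For the rest of this section $G$ is finite. Given functions $F_v\colon G\to[0,\infty)$, one for each $v\in V$, let
\[
  T\bigl((F_v)_{v\in V}\bigr)=\sum_{\kappa\in K}\prod_{v\in V}F_v\bigl(\kappa(v)\bigr).
\]
When all the $F_v$ are equal to one function $F$, we write $T(F)$. The next lemma is an instance of the weak H\"older property
studied by Hatami \cite{hatami} and by Conlon and Lee \cite{conlon_lee}. We include the short proof.
\begin{lemma}\label{lem:holder}
We have $T\bigl((F_v)_{v\in V}\bigr)\leq \prod_{v\in V}T(F_v)^{1/a}$.
\end{lemma}
\begin{proof}
Choose $\alpha_1,\dotsc,\alpha_r$ independently, with $\alpha_i$ uniform among the arrays that do not depend on the $i$'th coordinate.
By Lemma~\ref{lem:kernel} the map $(\alpha_1,\dotsc,\alpha_r)\mapsto\sum_i\alpha_i$ is a homomorphism onto $K$, and so $\kappa=\sum_i\alpha_i$ is uniform on $K$.

Fix $i$, and write the points of $V$ as $(j,u)$, where $j$ is the $i$'th coordinate and $u$ lists the others. Then
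\[
  \kappa(j,u)=\alpha_i(u)+\beta_j(u),\qquad\text{where }\beta_j(u)=\sum_{l\neq i}\alpha_l(j,u).
\]
For $l\neq i$, the restrictions of $\alpha_l$ to the $m_i$ slices $\{v_i=j\}$ are independent and identically distributed. Therefore
$\beta_0,\dotsc,\beta_{m_i-1}$ are independent and identically distributed, and they are independent of $\alpha_i$. Let
\[
  \Phi_j(\alpha_i)=\E_{\beta_j}\prod_u F_{(j,u)}\bigl(\alpha_i(u)+\beta_j(u)\bigr).
\]
By H\"older's inequality,
\[
  \frac{T\bigl((F_v)_{v\in V}\bigr)}{\abs{K}}=\E\prod_j\Phi_j(\alpha_i)\leq\prod_j\Bigl(\E\,\Phi_j(\alpha_i)^{m_i}\Bigr)^{1/m_i}.
\]
Here $\abs{K}\cdot\E\,\Phi_j(\alpha_i)^{m_i}$ is the value of $T$ on the family obtained by copying the functions of the $j$'th slice to all the slices.

Apply this inequality for $i=1,\dotsc,r$ in turn. We end with $a$ factors, each with exponent $1/a$. In the factor
indexed by $(j_1,\dotsc,j_r)$ all the functions are equal to $F_{(j_1,\dotsc,j_r)}$.
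\end{proof}

We use the lemma to show that degenerate solutions are rare. H\"older's inequality was used for this purpose by Ruzsa \cite{ruzsa} for the equation
$x_1+\dotsb+x_h=y_1+\dotsb+y_h$. Janzer and Sudakov \cite{janzer_sudakov} used a related argument for homomorphisms of graphs.
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call $(x,x')\in A^V\times A^V$ a \emph{collision} if $\Delta x=\Delta x'$. Let $E$ be the number of collisions. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
  E\geq \abs{A}^{2a}/n^{b}.
\end{equation}
Let $D(g)$ be the number of pairs $(y,y')\in A^2$ with $y-y'=g$. Sorting the collisions according to $\kappa=x-x'\in K$, we see that $E=T(D)$.
Also, let $Z$ be the number of $x\in A^V$ with $\Delta x=0$. Any two such arrays collide, and so $Z^2\leq E$.

Call a collision \emph{degenerate} if two of its $2a$ entries are equal. We fix two of the $2a$ positions, and count the collisions in which the entries there agree.

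Suppose first that the two entries are $x(v)$ and $x'(v)$. The number of such collisions is obtained from $T(D)$ by replacing the function at $v$ with
$F=\abs{A}\cdot 1_{\{0\}}$. Since $T(F)=\abs{A}^a$, Lemma~\ref{lem:holder} bounds this number by $\abs{A}E^{1-1/a}$.

Suppose next that one entry is $x(v)$ or $x'(v)$, and the other is $x(w)$ or $x'(w)$, where $v\neq w$. Fix their common value $y\in A$.
The count is now obtained from $T(D)$ by replacing each of the functions at $v$ and at $w$ with one of the functions $F^{\pm}(g)=1_A(y\pm g)$.
As $K$ contains the constant arrays, the maps $\kappa\mapsto y\pm\kappa$ permute $K$. Hence $T(F^{\pm})=Z$. Applying Lemma~\ref{lem:holder} and summing over $y$, we obtain the bound
\[
  \abs{A}\,E^{1-2/a}Z^{2/a}\leq \abs{A}\,E^{1-1/a}.
\]

There are fewer than $2a^2$ pairs of positions. By \eqref{eq:cs}, the proportion of collisions that are degenerate is thus at most
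\[
  2a^2\abs{A}E^{-1/a}\leq \frac{2a^2n^{\rho}}{\abs{A}}<\frac1t.
\]
So, there is a nonempty fiber $Y\subset A^V$ of $\Delta$ such that fewer than $\abs{Y}^2/t$ pairs in $Y\times Y$ are degenerate.
Join two distinct arrays of $Y$ by an edge if they form a degenerate pair. Since all the pairs $(x,x)$ are degenerate too, the average degree $\bar d$ of this graph satisfies
$\bar d+1<\abs{Y}/t$. By Tur\'an's theorem the graph has an independent set of size at least $\abs{Y}/(\bar d+1)>t$. Any $t$ arrays from this set form
the required solution.
\end{proof}

To pass to the integers, view $[N]$ as a subset of $\Z/2^rN\Z$. If $x,x'\in[N]^V$, then each coordinate of $\Delta(x-x')$ is less than $2^rN$ in absolute value.
So, a solution to $\LL_t$ modulo $2^rN$ with entries in $[N]$ is a solution in $\Z$, and
\begin{equation}\label{eq:upper}
  R(N,\LL_t)\leq 2a^2t\,(2^rN)^{\rho}.
\end{equation}

\section*{Sketch of a deletion argument}
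This section serves only as motivation, and is not used in the proof.

The system $\LL_t$ has rank $b(t-1)$, and so it has at most $N^{at-b(t-1)}$ solutions in $[N]$. Select each element of $[N]$ independently with probability $\tfrac12N^{\theta-1}$.
On average we select $\tfrac12N^\theta$ elements, and they contain at most $2^{-at}N^{at\theta-b(t-1)}$ solutions with distinct entries. The two exponents agree when
\[
  \theta=\frac{b(t-1)}{at-1}.
\]
Discarding one element from each solution leaves an $\LL_t$-free set of expected size at least $\tfrac14N^\theta$.

The exponent $\theta$ tends to $\rho$ as $t$ grows, but it is smaller than $\rho$ for every $t$. So, this argument determines the exponent of none of the systems $\LL_t$.
Heuristically, in a random set of size $N^\rho$ a given fiber of $\Delta$ contains $t$ disjoint arrays with a probability that is small, but does not decrease with $N$. There are about $N^b$ fibers to
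take care of. We need a model in which this probability is a large negative power of $N$.

\section*{Random polynomial coloring}
We work in $\Omega=\F_p^a$, where the prime $p$ is sufficiently large in terms of $m_1,\dotsc,m_r$. Put
\[
  s=a(b+1),\qquad d=as.
\]
Choose $f_1,\dotsc,f_{a-b}$ independently and uniformly among the polynomials over $\F_p$ in $a$ variables of total degree at most $d$. Give
the point $\omega\in\Omega$ the color $f(\omega)=(f_1(\omega),\dotsc,f_{a-b}(\omega))$. We shall show that, for some choice of $f$, all the color classes are $\LL_t$-free.
The analysis follows the scheme of Bukh \cite{bukh} and of Bukh and Conlon \cite{bukh_conlon}. Colorings by random polynomials were used for graphs by Conlon and Tyomkyn \cite{conlon_tyomkyn}.

On small sets the coloring is indistinguishable from a uniformly random one.
\begin{lemma}\label{lem:indep}
Let $U\subset\Omega$ be a set of at most $d$ points, and let $c\in\F_p^{a-b}$. Then
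\[
  \Pr\bigl[f(\omega)=c\text{ for all }\omega\in U\bigr]=p^{-(a-b)\abs{U}}.
\]
\end{lemma}
\begin{proof}
For each $\omega\in U$ there is a product of $\abs{U}-1$ affine functions that vanishes on $U\setminus\{\omega\}$, but not at $\omega$. Hence the linear map that
sends a polynomial of degree at most $d$ to its values on $U$ is onto $\F_p^U$. So, the values of each $f_i$ on $U$ are uniformly distributed.
\end{proof}

The only property of $\Delta$ that we need is that its equations are spread evenly over the entries of an array.
\begin{lemma}\label{lem:balance}
Let $S\subset V$. Suppose that $\Delta x$ and the entries of $x$ outside $S$ are prescribed. Then there are at most $p^{(a-b)\abs{S}}$ possibilities for $x\in\Omega^V$.
\end{lemma}
\begin{proof}
Each $v\in V$ belongs to $B_w$ for exactly $b$ of the $a$ points $w\in V$. So, we can find $w$ with $\abs{S\cap B_w}\geq\rho\abs{S}$.

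Suppose that $x$ and $x'$ are two possibilities that agree on $S\setminus B_w$. Then $\kappa=x-x'$ vanishes outside $B_w$, and $\Delta\kappa=0$.
For $v\in B_w$ and $I\neq\emptyset$ the point $v[I\to w]$ lies outside $B_w$. Hence $\kappa(v)=\Delta_{v,w}\,\kappa$, which is $0$ by Lemma~\ref{lem:kernel}. Thus $x=x'$.
The number of possibilities is therefore at most $\abs{\Omega}^{\abs{S\setminus B_w}}\leq p^{a(1-\rho)\abs{S}}=p^{(a-b)\abs{S}}$.
\end{proof}

Fix $y\in\Omega^b$ and a color $c$. Let $Y$ be the set of injective arrays $x\colon V\to\Omega$ with $\Delta x=y$. Let $X=X(y,c)$ be the number of arrays in $Y$ all of whose entries have color~$c$.
\begin{lemma}\label{lem:moment}
We have $\E[X^s]\leq d^{d}$.
\end{lemma}
\begin{proof}
Write $x(V)$ for the set of entries of $x$. Any $s$ arrays have at most $as=d$ entries between them, and so Lemma~\ref{lem:indep} gives
\begin{equation}\label{eq:moment}
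  \E[X^s]=\sum_{x_1,\dotsc,x_s\in Y}p^{-(a-b)\abs{x_1(V)\cup\dotsb\cup x_s(V)}}.
\end{equation}
We claim that for every $U\subset\Omega$,
\begin{equation}\label{eq:step}
  \sum_{x\in Y}p^{-(a-b)\abs{x(V)\setminus U}}\leq(\abs{U}+1)^a.
\end{equation}
Indeed, classify the arrays $x\in Y$ by the set $S=\{v : x(v)\notin U\}$ together with the entries of $x$ outside $S$. There are at most $(\abs{U}+1)^a$ classes.
Since $x$ is injective, $\abs{x(V)\setminus U}=\abs{S}$. By Lemma~\ref{lem:balance} each class contributes at most $1$ to the sum, which proves \eqref{eq:step}.

We now sum \eqref{eq:moment} over $x_s,x_{s-1},\dotsc,x_1$ in this order. When summing over $x_j$, we apply \eqref{eq:step} with $U=x_1(V)\cup\dotsb\cup x_{j-1}(V)$.
As $\abs{U}+1\leq d$, each of the $s$ summations costs a factor of at most $d^a$.
\end{proof}

The moment bound makes very large values of $X$ unlikely. To exclude the moderately large values we use the following consequence of the Lang--Weil bound \cite{lang_weil}.
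\begin{lemma}[{\cite[Lemma~5]{bukh}}]\label{lem:gap}
For all $\ell$ and $d$ there is a constant $C$ with the following property. If $W\subset\F_q^\ell$ is the set of common zeros of $\ell$ polynomials over $\F_q$ of degree at most $d$, then
either $\abs{W}\leq C$ or $\abs{W}\geq q-C\sqrt q$.
\end{lemma}
Since $X$ counts only injective arrays, it is not the size of a zero set. This is remedied by an extra variable.
\begin{lemma}\label{lem:dichotomy}
There is a constant $g$, depending only on $m_1,\dotsc,m_r$, such that for all $f$, $y$ and $c$ either $X(y,c)\leq g$ or $X(y,c)\geq p/2$.
\end{lemma}
\begin{proof}
Order $V$ arbitrarily. Let $\iota$ be any function that assigns one of the $a$ coordinates of $\Omega$ to each pair $v<w$ in $V$. Put
\[
  P_\iota(x)=\prod_{v<w}\bigl(x(v)-x(w)\bigr)_{\iota(v,w)}.
\]
An array $x$ is injective if and only if $P_\iota(x)\neq0$ for some $\iota$. Let $W_\iota$ be the set of pairs $(x,z)\in\Omega^V\times\F_p$ that satisfy
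\[
  \Delta x=y,\qquad f\bigl(x(v)\bigr)=c\ \text{ for all }v\in V,\qquad zP_\iota(x)=1.
\]
These are $ab+a(a-b)+1=a^2+1$ equations in $a^2+1$ variables. Their degrees are at most $d$, because $\binom a2+1\leq d$. Since $z$ is determined by $x$, we have
\[
  \max_\iota\abs{W_\iota}\leq X\leq\sum_\iota\abs{W_\iota}.
\]
Let $C$ be the constant of Lemma~\ref{lem:gap} for $\ell=a^2+1$. If every $W_\iota$ has at most $C$ points, then $X\leq g$, where $g=Ca^{\binom a2}$. Otherwise
$X\geq p-C\sqrt p\geq p/2$, as $p$ is large.
\end{proof}

By Lemmas~\ref{lem:moment} and~\ref{lem:dichotomy} and Markov's inequality,
\[
  \Pr\bigl[X(y,c)>g\bigr]\leq\Pr\bigl[X(y,c)\geq p/2\bigr]\leq d^d(2/p)^s.
\]
The number of pairs $(y,c)$ is $p^{ab+a-b}=p^{s-b}$. So, the probability that $X(y,c)>g$ for at least one of them is at most $2^sd^dp^{-b}$, which is less than $1$.
Fix an $f$ for which $X(y,c)\leq g$ for all $y$ and $c$, and fix an integer $t>\max(g,1)$. Then every color class of $f$ is $\LL_t$-free in $\Omega$. Note that $t$ does not depend on $p$.

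It remains to move the coloring to the integers. Given a large $N$, choose a prime $p$ with $N^{1/a}<p\leq 2N^{1/a}$. Write each $n\in[N]$ in base $p$ as
$n=\sum_{k=0}^{a-1}n_kp^k$, and color it with
\[
  \Bigl(f(n_0,\dotsc,n_{a-1}),\ \lfloor 2^rn_0/p\rfloor,\ \dotsc,\ \lfloor 2^rn_{a-1}/p\rfloor\Bigr).
\]
The number of colors is at most $2^{ra}p^{a-b}=O(N^{1-\rho})$.

Suppose that $x$ and $x'$ are arrays with entries in one color class, and that $\Delta x=\Delta x'$. Let $\kappa_k$ be the integer array formed by subtracting the $k$'th digits of the entries
of $x'$ from those of $x$. The entries of $\kappa_k$ are less than $p/2^r$ in absolute value, and so the coordinates of $\Delta\kappa_k$ are less than $p$ in absolute value.
Since
\[
  \sum_{k=0}^{a-1}p^k\Delta\kappa_k=\Delta(x-x')=0,
\]
reducing modulo $p$ shows successively that $\Delta\kappa_0,\Delta\kappa_1,\dotsc$ all vanish. Hence the digit vectors of a monochromatic solution to $\LL_t$ in distinct integers
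would form a solution in distinct elements of $\Omega$, all with the same value of $f$. There is no such solution.

We have partitioned $[N]$ into $O(N^{1-\rho})$ sets that are $\LL_t$-free. The largest of them has $\Omega(N^\rho)$ elements. Together with \eqref{eq:upper}, this completes the proof of Theorem~\ref{thm:main}.\medskip

\begin{remark}
The pigeonhole count alone does not imply Theorem~\ref{thm:upper}, as examples of Ruzsa \cite{ruzsa} show. Replace $\Delta$ by the form $x+3y+3z$, for which the count predicts the exponent $1/3$.
Let $A$ consist of the integers whose digits in base $18$ belong to $\{0,1,2\}$. For $x,y,z\in A$ there are no carries in $x+3y+3z$, and the digits of this number modulo $3$ reveal $x$.
So, no integer has even two disjoint representations, although $A$ has exponent $\log 3/\log 18>1/3$. It is Lemma~\ref{lem:holder} that rules out such behavior for $\Delta$.

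Our systems have many equations, and the value of $t$ that we obtain is very large. We do not know which exponents occur when $\LL$ consists of one equation.
\end{remark}

\end{document}
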